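\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\e}{\varepsilon}
\newcommand{\Tc}{\mathcal T}\newcommand{\Fc}{\mathcal F}\newcommand{\Cc}{\mathcal C}
\newcommand{\loc}{\mathrm{loc}}
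\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\dist}{dist}
\newcommand{\stepp}{\noindent $\bullet$\quad}

\title[Geometric control without uniform decay]{Geometric control without uniform energy decay in an annulus and in dissipative wave guides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the stabilization theorem of Bardos, Lebeau and Rauch is false for bounded measurable dampings. In an eccentric annulus we construct an absorption index which satisfies the geometric control condition along every ray, but for which the energy of the wave does not decay uniformly. Thus the conjecture of Burq and G\'erard does not extend to domains with boundary, even analytic ones. In a straight wave guide the same happens for a smooth and bounded index. For a dissipation at the boundary and a variable speed, the local energy can decay more slowly than any negative power of time, although all the bounded rays are damped. The proofs rely on the Talbot effect, which allows a wave to go through gratings which stop every ray.
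\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Let $\Omega$ be a smooth domain of a Euclidean space, and let $a$ be a bounded and non-negative Borel function on $\overline\Omega$. Given $(u_0,u_1)\in H^1_0(\Omega)\times L^2(\Omega)$, we study the damped wave equation
\begin{equation}\label{wave}
\begin{cases}
\partial_t^2u-\Delta u+a\,\partial_tu=0&\text{on }\R_+\times\Omega,\\
u=0&\text{on }\R_+\times\partial\Omega,\\
(u,\partial_tu)|_{t=0}=(u_0,u_1)&\text{on }\Omega,
\end{cases}
\end{equation}
and its analog with dissipation at the boundary. The question is whether the rays of geometrical optics still decide the decay of the wave when no modulus of continuity is assumed for the absorption index $a$.

\subsection{Energy decay and geometric control}

The energy
\[
E(t)=\int_\Omega\abs{\nabla u(t)}^2+\int_\Omega\abs{\partial_tu(t)}^2
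\]
is non-increasing. We say that it decays uniformly if $E(t)/E(0)$ goes to 0 uniformly with respect to the initial data. By the semigroup property, either the decay is exponential or
\begin{equation}\label{no-decay}
\forall t\geq0,\quad\sup_{(u_0,u_1)\neq0}\frac{E(t)}{E(0)}=1.
\end{equation}

By a ray we mean the spatial projection, with unit speed, of a generalized bicharacteristic \cite{MS78}. A ray is straight in $\Omega$, it is reflected by the boundary, and it may glide along the boundary. The geometric control condition reads
\begin{equation}\label{GCC}
\exists T,\alpha>0\text{ such that every ray $\gamma$ satisfies}\quad\int_0^Ta(\gamma(s))\,ds\geq\alpha.
\end{equation}
Assume that $\Omega$ is bounded, that its boundary has no contact of infinite order with its tangents, and that $a$ is continuous. Then \eqref{GCC} is equivalent to uniform decay. This is the basic result of the theory, due to Rauch and Taylor \cite{RT74} on a closed manifold and to Bardos, Lebeau and Rauch \cite{BLR92} in the presence of a boundary (see also \cite{Leb96}).

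Much less is known without continuity, for instance when $a$ is the indicator function of a set (see \cite{HPT19}). Burq and G\'erard \cite{BG20} gave a version of \eqref{GCC} for $a\in L^\infty$, in which $a$ is averaged on thin tubes around the rays. They proved that it is necessary for uniform decay on any closed manifold, and they conjectured that it is always sufficient. They proved this for polygonal dampings on the torus of dimension 2. Polyhedral dampings in higher dimension are studied in \cite{Rou24}, and dampings with some Sobolev regularity on the torus of dimension 2 in \cite{JS26}. For observation sets which depend on time, an obstruction has been found in dimension 1 in \cite{NWX25}. We know of no published example of a bounded and time-independent damping which controls all the rays and does not stabilize the wave.

Our main result gives such an example. We set $\rho=\frac15$ and consider the eccentric annulus
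\begin{equation}\label{def-omega}
\omega=\big\{y\in\R^2:\abs y<1,\ \abs{y-(0,-\rho)}>\rho\big\}.
\end{equation}
The inner circle goes through the center of the outer one.

\begin{theorem}[Geometric control without uniform decay]\label{th-main}
Let $\Omega=\omega$. There exists a Borel function $a:\overline\omega\to[0,1]$, smooth outside the diameter $[-1,1]\times\{0\}$ and equal to 1 outside a set of arbitrarily small measure, with the following properties.
\begin{enumerate}[\rm(i)]
\item In any time interval of length $20$, every ray spends a time at least $\frac18$ in the set $\{a=1\}$. In particular \eqref{GCC} holds.
\item The energy does not decay uniformly, so we have \eqref{no-decay}.
\item If $E(t)^{\frac12}\leq C(1+t)^{-\kappa}\nr{u_0}_{H^2}$ for all $t\geq0$, $u_0\in H^2(\omega)\cap H^1_0(\omega)$ and $u_1=0$, then $\kappa\leq19$.
\item There are no $T,C>0$ such that all the solutions of the undamped equation satisfy $E(0)\leq C\int_0^T\int_\omega a\abs{\partial_tu}^2$.
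\end{enumerate}
Properties {\rm(i)--(iv)} also hold if $a$ is replaced by the indicator function of $\{a=1\}$.
\end{theorem}

The example does not exploit the values of $a$ on a negligible set. Since (i) holds for every ray, it holds for almost every ray after such a modification of $a$. The control condition also survives an average on thin tubes (see Remark \ref{rem-tubes}). Property (iii) shows that the failure is quantitative: even with the loss of one derivative, the decay is at best polynomial. We have not tried to optimize the exponent.

The boundary is essential in our construction. The conjecture of \cite{BG20} is formulated on closed manifolds, and we do not settle this case. We show that it is false in the setting of \cite{BLR92}, for the flat metric and an analytic boundary. Smooth bounded examples in all higher dimensions are given in Remark \ref{rem-dim}.

\subsection{Wave guides with dissipation in the interior}

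On an unbounded domain the question already arises for smooth dampings. Burq and Joly \cite{BJ16} proved that \eqref{GCC} gives exponential decay for the damped Klein--Gordon equation on $\R^d$ if $a$ is bounded and uniformly continuous, and they asked whether uniform continuity can be removed. Another proof of their result, and a reformulation of the question as an uncertainty principle, can be found in \cite{GJM22}. In a straight wave guide, the answer to the same question is negative.

Let $d\in\N^*$. A point of a wave guide is written $(x,y)$, where $x\in\R^d$ is the unbounded variable. We denote by $E_\loc(t)$ the energy contained in the region $\{\abs x\leq1\}$.

\begin{theorem}[Interior damping in a wave guide]\label{th-guide}
Let $\Omega=\R^d\times\omega$.
\begin{enumerate}[\rm(i)]
\item There exists $a\in C^\infty(\overline\Omega,[0,1])$ for which both \eqref{GCC} and \eqref{no-decay} hold.
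\item There exists a Borel function $a:\overline\Omega\to[0,1]$, equal to 1 for $\abs x\geq1$, which satisfies \eqref{GCC} and for which the local energy does not decay uniformly. More precisely, for any $t\geq0$ there are non-zero initial data supported in $\{\abs x\leq1\}$ such that $E_\loc(t)\geq E(0)/4$.
\end{enumerate}
\end{theorem}

\subsection{Dissipation at the boundary and diffusive phenomenon}

We now turn to the problem
\begin{equation}\label{wave-bd}
\begin{cases}
\partial_t^2u-c(x)^2\Delta u=0&\text{on }\R_+\times\Omega,\\
\partial_\nu u+a\,\partial_tu=0&\text{on }\R_+\times\partial\Omega,\\
(u,\partial_tu)|_{t=0}=(u_0,u_1)&\text{on }\Omega,
\end{cases}
\end{equation}
where $\Omega$ is a strip of the plane, $a$ is defined on $\partial\Omega$ and $c\in C^\infty(\R,[1,2])$. In the energies, $\abs{\partial_tu}^2$ is replaced by $c^{-2}\abs{\partial_tu}^2$.

The case where $c=1$ and $a$ is a positive constant was analyzed by Royer \cite{Roy18}, whose work is our starting point. He proved that $E_\loc(t)^{\frac12}=O(t^{-\frac32})E(0)^{\frac12}$ for localized data, and that the wave is asymptotic to a solution of a heat equation. This diffusive phenomenon has also been established for a damping in the interior of a wave guide \cite{MR18} and for asymptotically periodic media \cite{JR18}. It requires that the high frequencies decay fast enough, and this is expected as soon as all the bounded rays are damped. The next two results show that this expectation is wrong for a measurable index.

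We denote by $\Fc$ the Fr\'echet space of the functions $u_0\in C^\infty(\overline\Omega)$ which are supported in $\{\abs x\leq1\}$ and satisfy $\partial_\nu u_0=0$. For $u_0\in\Fc$, the initial condition $(u_0,0)$ is compatible with \eqref{wave-bd}.

\begin{theorem}[The flat strip]\label{th-flat}
Let $\Omega=\R\times]0,1[$ and $c=1$. There exists a Borel function $a:\partial\Omega\to\{0,1\}$, equal to 1 for $\abs x\geq1$, such that
\begin{enumerate}[\rm(i)]
\item no ray has four consecutive reflections in $\{a=0\}$,
\item for any $t\geq0$ there exists $u_0\in\Fc\setminus\{0\}$ such that, with $u_1=0$, we have $E_\loc(t)\geq E(0)/4$.
\end{enumerate}
\end{theorem}

After a compactly supported perturbation of the speed, no polynomial decay is left, even for a fixed smooth initial condition. In the following statement the rays are those of the metric $c^{-2}(dx^2+dy^2)$.

\begin{theorem}[Failure of the diffusive phenomenon]\label{th-lens}
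Let $\Omega=\R\times]0,\frac\pi3[$ and assume that $c(x)=\cosh x$ for $\abs x\leq1$. There exists a Borel function $a:\partial\Omega\to\{0,1\}$, equal to 1 for $\abs x\geq1$, such that
\begin{enumerate}[\rm(i)]
\item no ray has three consecutive reflections in $\{a=0\}$,
\item for $u_0$ in a residual subset of $\Fc$ and $u_1=0$ we have
\[
\forall\kappa>0,\quad\limsup_{t\to+\infty}t^\kappa E_\loc(t)=+\infty.
\]
\end{enumerate}
\end{theorem}

\subsection{Quasimodes}

All these theorems follow from constructions for the stationary problem. To deal with \eqref{wave} and \eqref{wave-bd} together, we set $c=1$ in the first case. We denote by $\mathfrak a$ the measure with density $a$, on $\Omega$ in the first case and on $\partial\Omega$ in the second.

\begin{definition}\label{def-quasi}
Let $\lambda\geq1$ and $\eta>0$. A $(\lambda,\eta)$-quasimode for $a$ is a function $v\in H^2(\Omega)$ which satisfies the Dirichlet condition in the case of \eqref{wave}, the Neumann condition in the case of \eqref{wave-bd}, and
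\[
\nr{c^{-1}v}_{L^2(\Omega)}=1,\qquad\nr{c\Delta v+\lambda^2c^{-1}v}_{L^2(\Omega)}\leq\eta\lambda,\qquad\int\abs v^2d\mathfrak a\leq\eta.
\]
\end{definition}

\begin{proposition}\label{prop-annulus}
Let $\Omega=\omega$. There exist $C>0$, a sequence $\lambda_k\to+\infty$ and functions $a_k\in C^\infty(\overline\omega,[0,1])$ such that
\begin{enumerate}[\rm(i)]
\item the product $a=\prod_ka_k$ is smooth outside $[-1,1]\times\{0\}$ and satisfies property {\rm(i)} of Theorem \ref{th-main},
\item for all $k$ there is a $(\lambda_k,C\lambda_k^{-1/19})$-quasimode $v_k$ for $a_k$.
\end{enumerate}
The measure of $\{a\neq1\}$ can be taken arbitrarily small.
\end{proposition}

Each $a_k$ is smooth and satisfies \eqref{GCC} with the same $T$ and $\alpha$. We will thus see that, even for smooth dampings, there is no decay estimate which only depends on $T$, $\alpha$ and $\nr a_\infty$.

\begin{proposition}\label{prop-flat}
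There exists $a$ as in Theorem \ref{th-flat} which satisfies property {\rm(i)} of this theorem and has $(\lambda_k,\lambda_k^{-1/3})$-quasimodes $v_k\in\Fc$, with $\lambda_k\to+\infty$.
\end{proposition}

\begin{proposition}\label{prop-lens}
There exists $a$ as in Theorem \ref{th-lens} which satisfies property {\rm(i)} of this theorem and has $\big(\lambda_k,C\exp(-\lambda_k^{1/4}/C)\big)$-quasimodes $v_k\in\Fc$, with $\lambda_k\to+\infty$ and $C>0$. Moreover $\nr{v_k}_{C^m}=O(\lambda_k^{m+1})$ for all $m\in\N$.
\end{proposition}

\subsection{The Talbot effect}

Let us explain the mechanism. The transverse profile of a narrow beam evolves according to a Schr\"odinger equation. In suitable units, this equation has a solution which is supported close to $\Z$ at even times and close to $\frac14+\frac12\Z$ at odd times. A free classical particle cannot behave in this way, since the midpoint of two integers belongs to $\frac12\Z$. So three gratings can stop all the rays and be transparent for a wave. With a dissipation at the boundary, the beam only meets the damping at discrete times, and this observation gives Theorem \ref{th-flat} almost directly.

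The difficulty with a bounded damping in the interior is that it has to act during a fixed proportion of the time, while the profile is only localized at isolated instants. The geometry \eqref{def-omega} is used to concentrate the Schr\"odinger evolution in a very short time. The outer circle sends back to the origin the rays which come from the origin, so we have periodic rays which hit the inner circle with an arbitrarily small angle. The reflection on the inner circle then acts as a lens of arbitrarily large power. The angular profile of the beam is essentially frozen between two visits at the origin, and each visit moves it by one unit of Schr\"odinger time. The gratings become two families of thin sectors.

The self-imaging of gratings was discovered by Talbot \cite{Tal36} (see \cite{BK96} for its fractional version), and it is used in laser cavities \cite{Leg89}. The contradiction with classical trajectories is of the same kind as the paradoxes known for modular observables in quantum mechanics \cite{MP01}. The quasimodes of Proposition \ref{prop-lens} are modeled on the grid states of Gottesman, Kitaev and Preskill \cite{GKP01}. The paraxial description of beams and of their reflections is classical, see \cite{Ral82}. Finally, Cairo \cite{Cai25} has shown by another construction that the integrals of a weight along lines do not control waves from above. Our concern is the lower bound.

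\medskip

Section \ref{sec-general} contains three preliminary lemmas. In Section \ref{sec-decay} we deduce the theorems from Propositions \ref{prop-annulus}, \ref{prop-flat} and \ref{prop-lens}. The proof of Proposition \ref{prop-annulus} is divided between Section \ref{sec-rays}, about the rays, and Section \ref{sec-beams}, about the quasimodes. Propositions \ref{prop-flat} and \ref{prop-lens} are proved in Section \ref{sec-boundary}.

\section{General properties}\label{sec-general}

\subsection{Lifetime of a quasimode}

Let $\mathcal V$ be $H^1_0(\Omega)$ for \eqref{wave} and $H^1(\Omega)$ for \eqref{wave-bd}. Both problems are well posed by the usual semigroup argument (see for instance \cite[Section 2]{Roy18}). If $v$ is as in Definition \ref{def-quasi}, the solution with initial data $(v,0)$ belongs to $C^1(\R_+,\mathcal V)\cap C^2(\R_+,L^2(\Omega))$. It satisfies
\begin{equation}\label{weak}
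\forall\psi\in\mathcal V,\quad\int_\Omega c^{-2}\partial_t^2u\,\overline\psi+\int_\Omega\nabla u\cdot\nabla\overline\psi+\int\partial_tu\,\overline\psi\,d\mathfrak a=0,
\end{equation}
and hence $E'(t)=-2\int\abs{\partial_tu}^2d\mathfrak a$.

\begin{lemma}\label{lem-life}
Let $v$ be a $(\lambda,\eta)$-quasimode with $\eta\leq\frac1{100}$, and let $u$ be the solution with initial data $(v,0)$. Then for $0\leq t\leq\frac1{100\eta}$ the energy of $u(t)$ on the support of $v$ is at least $E(0)/4$.
\end{lemma}

\begin{proof}
Let $f=(\Delta+\lambda^2c^{-2})v$. We have $E(0)=\nr{\nabla v}^2=\lambda^2-\int f\overline v$, so
\begin{equation}\label{E0}
(1-\eta)\lambda^2\leq E(0)\leq(1+\eta)\lambda^2.
\end{equation}
We set
\[
J(t)=\int_\Omega c^{-2}\partial_tu(t)\,\overline v-\frac i\lambda\int_\Omega\nabla u(t)\cdot\nabla\overline v.
\]
By \eqref{weak} and the Green formula,
\[
J'(t)+i\lambda J(t)=-\int\partial_tu\,\overline v\,d\mathfrak a+\frac i\lambda\int_\Omega\partial_tu\,\overline f.
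\]
Since $\int_0^t\int\abs{\partial_tu}^2d\mathfrak a\leq E(0)$ and $\abs{J(0)}=E(0)/\lambda$, we get
\[
\abs{J(t)}\geq\big(\sqrt{1-\eta}-\sqrt{\eta t}-\eta t\big)E(0)^{\frac12}\geq\tfrac45E(0)^{\frac12}.
\]
By the Cauchy--Schwarz inequality and \eqref{E0}, $\abs{J(t)}^2$ is at most $(2+\eta)$ times the energy on the support of $v$. The result follows.
\end{proof}

\subsection{Correction of the boundary values}

Our beams will only satisfy the Dirichlet condition approximately. The following consequence of the Rellich identity shows that this is enough.

\begin{lemma}\label{lem-correction}
There exists $C>0$ such that for $\lambda\geq1$ and $\tilde v\in C^\infty(\overline\omega)$ we can find $v\in H^2(\omega)\cap H^1_0(\omega)$ with
\[
\nr{v-\tilde v}_{L^2(\omega)}+\lambda^{-1}\nr{(\Delta+\lambda^2)(v-\tilde v)}_{L^2(\omega)}\leq C\nr{\tilde v}_{L^2(\partial\omega)}.
\]
\end{lemma}

\begin{proof}
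Let $w\in H^2(\omega)$ be the solution of $(\Delta+\lambda^2+i\lambda)w=0$ such that $w=\tilde v$ on $\partial\omega$. We take $v=\tilde v-w$, and we only have to estimate $\nr w$. Let $g\in H^2(\omega)\cap H^1_0(\omega)$ be the solution of $(\Delta+\lambda^2-i\lambda)g=w$. We multiply this equation by $\overline g$ and integrate. The imaginary and real parts give $\lambda\nr g\leq\nr w$ and $\nr{\nabla g}^2\leq2\nr w^2$. In particular $\nr{(\Delta+\lambda^2)g}\leq2\nr w$. If $X$ is a smooth real vector field equal to the outward normal on $\partial\omega$, we have
\begin{align*}
\int_{\partial\omega}\abs{\partial_\nu g}^2
&=2\Re\int_\omega\big((\Delta+\lambda^2)g\big)\,X\cdot\nabla\overline g+\int_\omega(\operatorname{div}X)\big(\lambda^2\abs g^2-\abs{\nabla g}^2\big)\\
&\quad+2\Re\sum_{j,k}\int_\omega\partial_jX_k\,\partial_jg\,\partial_k\overline g.
\end{align*}
Hence $\nr{\partial_\nu g}_{L^2(\partial\omega)}\lesssim\nr w$. We conclude with the Green formula $\nr w^2=\int_{\partial\omega}\tilde v\,\partial_\nu\overline g$.
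\end{proof}

\subsection{The two gratings}

In the whole paper we set $\e=\frac1{100}$ and we fix a non-zero real function $\phi\in C_0^\infty(]-1,1[)$. We define
\[
Z_+=\Z\quad\text{and}\quad Z_-=\tfrac14+\tfrac12\Z.
\]
The obstruction for the rays will be that
\begin{equation}\label{obstruction}
\forall j_1,j_3\in Z_+,\ \forall j_2\in Z_-,\quad\abs{j_1-2j_2+j_3}\geq\tfrac12.
\end{equation}
For $q\in\R$ we set
\[
F_+(q)=\sum_{j\in\Z}(-1)^j\phi\Big(\frac{q-j}\e\Big)\quad\text{and}\quad F_-(q)=\frac{F_+(q+\frac14)+F_+(q-\frac14)}{\sqrt2}.
\]
These functions are smooth and real, and $\dist(q,Z_\pm)<\e$ on the support of $F_\pm$. Let $\xi_n=(2n+1)\pi$. We have $F_+(q+1)=-F_+(q)$ and $\sqrt2\cos(\xi_n/4)=(-1)^{n(n+1)/2}$. Therefore, for some rapidly decaying sequence $(\hat F_n)_{n\in\Z}$,
\begin{equation}\label{Fourier}
F_+(q)=\sum_{n\in\Z}\hat F_ne^{i\xi_nq}\quad\text{and}\quad F_-(q)=\sum_{n\in\Z}(-1)^{\frac{n(n+1)}2}\hat F_ne^{i\xi_nq}.
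\end{equation}
With $D=-i\partial_q$, we consider the Fourier multiplier $\Tc=\exp\big(i(D^2-\pi^2)/(8\pi)\big)$.

\begin{lemma}\label{lem-talbot}
For $L$ large enough, the functions $f_\pm(q)=L^{-\frac12}\phi(q/L)F_\pm(q)$ satisfy $\nr{f_\pm}_{L^2}\gtrsim1$ and are bounded in each Sobolev space $H^m(\R)$, uniformly in $L$. Moreover
\[
\nr{f_+-\Tc f_-}_{L^2(\R)}\lesssim L^{-1}.
\]
\end{lemma}

\begin{proof}
The first statements hold because $F_\pm$ is smooth, periodic and non-zero. Since $(\xi_n^2-\pi^2)/(8\pi)=\pi n(n+1)/2$, the symbol of $\Tc$ at $\xi_n+\xi$ is equal to $(-1)^{n(n+1)/2}+O(\abs{\xi_n\xi}+\xi^2)$. So, with $\phi_L=L^{-1/2}\phi(\cdot/L)$, \eqref{Fourier} gives
\[
\nr{f_+-\Tc f_-}\lesssim\sum_n|\hat F_n|\big(\abs{\xi_n}\nr{\phi_L'}+\nr{\phi_L''}\big)\lesssim L^{-1}.\qedhere
\]
\end{proof}

\section{Lower bounds for the energy}\label{sec-decay}

In this section we assume Propositions \ref{prop-annulus}, \ref{prop-flat} and \ref{prop-lens}, and we prove the four theorems.

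\begin{proof}[Proof of Theorem \ref{th-main}]
Let $a$, $\lambda_k$ and $v_k$ be given by Proposition \ref{prop-annulus}, and $\eta_k=C\lambda_k^{-1/19}$. Then (i) holds. Both $a$ and the indicator function of $\{a=1\}$ are bounded by $a_k$, so $v_k$ is a $(\lambda_k,\eta_k)$-quasimode for each of them. By Lemma \ref{lem-life}, for $k$ large the solution with initial data $(v_k,0)$ satisfies $E(t_k)\geq E(0)/4$ at time $t_k=(100\eta_k)^{-1}$. This gives (ii).

By elliptic regularity we have $\nr{v_k}_{H^2}\lesssim\lambda_k^2$. With \eqref{E0}, the estimate of (iii) implies $\lambda_k\lesssim\lambda_k^{2-\kappa/19}$, and hence $\kappa\leq19$.

Finally, let $u$ be the solution of the undamped equation with initial data $(v_k,0)$. The Duhamel formula for $u(t)-\cos(\lambda_kt)v_k$ gives $\nr{\partial_tu(t)+\lambda_k\sin(\lambda_kt)v_k}\leq t\eta_k\lambda_k$. Therefore
\[
\int_0^T\int_\omega a\abs{\partial_tu}^2\leq2\lambda_k^2\big(T\eta_k+T^3\eta_k^2\big),
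\]
and (iv) follows from \eqref{E0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-guide}]
We keep the same notation. Let $\chi\in C_0^\infty(\R^d,[0,1])$ be supported in the unit ball and equal to 1 for $\abs x\leq\frac12$. Let $x_k=(10k,0,\dots,0)$. The absorption indices for the two statements are, respectively,
\[
1-\sum_k\chi(x-x_k)\big(1-a_k(y)\big)\quad\text{and}\quad1-\chi(x)\big(1-a(y)\big).
\]
The first is smooth. Both are not smaller than $a(y)$, and they are equal to 1 when $x$ is outside a union of unit balls at mutual distances at least 8.

A ray of $\Omega$ has the form $s\mapsto\big(x+s\xi,\gamma(s(1-\abs\xi^2)^{1/2})\big)$, where $\abs\xi\leq1$ and $\gamma$ is a ray of $\omega$. We follow it during a time 40. If $\abs\xi\leq\frac12$, it is in the region $\{a(y)=1\}$ during a time at least $\frac18$. Otherwise its first component describes a segment of length at least 20, so it is outside the balls during a time at least 1. This proves \eqref{GCC}.

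Let $\psi\in C_0^\infty(\R^d)$ be supported in $\{\abs x\leq\frac12\}$ and normalized in $L^2$. Then $\psi(x-x_k)v_k(y)$ in the first case and $\psi(x)v_k(y)$ in the second are $(\lambda_k,\eta_k+\lambda_k^{-1}\nr{\Delta\psi})$-quasimodes. We conclude with Lemma \ref{lem-life}.
\end{proof}

\begin{remark}\label{rem-dim}
Let $\Omega$ be a smooth bounded domain of $\R^{d+2}$ which coincides with $\R^d\times\omega$ in $\{\abs x<2\}$. We can use on $\Omega$ the second absorption index above and the same quasimodes. A ray of length 40 either stays in $\{\abs x<2\}$, and then it is a ray of the wave guide, or it spends a time at least 1 in $\{\abs x\geq1\}$. So there are smooth bounded domains with \eqref{GCC} and \eqref{no-decay} in every dimension at least 2.
\end{remark}

\begin{proof}[Proof of Theorems \ref{th-flat} and \ref{th-lens}]
Theorem \ref{th-flat} follows from Proposition \ref{prop-flat} and Lemma \ref{lem-life}. For Theorem \ref{th-lens} we take $a$ as in Proposition \ref{prop-lens}. Let $\kappa>0$. Assume that the set of $u_0\in\Fc$ for which $t^\kappa E_\loc(t)$ is bounded is not meager. By the Banach--Steinhaus theorem there exist $C$ and $m$ such that $t^\kappa E_\loc(t)\leq C\nr{u_0}^2_{C^m}$ for all $t\geq0$ and $u_0\in\Fc$. We apply this with $u_0=v_k$. By Lemma \ref{lem-life} we get, for some $C'>0$,
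\[
\exp\big(\kappa\lambda_k^{1/4}/C'\big)\lesssim\lambda_k^{2m},
\]
which is absurd. It remains to take the union of these meager sets for $\kappa^{-1}\in\N^*$.
\end{proof}

\section{The absorption index and the rays in the annulus}\label{sec-rays}

\subsection{The undamped region}

All the parameters of the construction are expressed in terms of a large real number $N$. We set
\begin{equation}\label{parameters}
\lambda=N^{19},\qquad\delta=N^{-9},\qquad\theta_N=\arcsin\frac{8\pi}{\rho N}.
\end{equation}
They will be the frequency, the period of the gratings and the angle of the beam with the inner circle. For $\theta\in\R$ we consider the two orthonormal frames
\[
e_\pm(\theta)=(\pm\cos\theta,\sin\theta),\qquad n_\pm(\theta)=(\mp\sin\theta,\cos\theta).
\]
For $j\in Z_\pm$ with $\abs j\leq N^2+1$, we call \emph{slit} of type $(N,\pm)$ and index $j$ the arc of the unit circle
\[
I=\{e_\pm(\theta):\abs{\theta-\theta_N-\delta j}\leq\e\delta\}.
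\]
We denote by $3I$ the arc defined in the same way with $3\e$ instead of $\e$. On $3I$ we have $\theta=\theta_N+O(N^{-7})$. Let $\Cc_N$ be the set of $y\neq0$ such that $y/\abs y$ belongs to a slit of type $(N,+)$ or $(N,-)$.

We fix a sequence $(N_k)_{k\in\N}$ such that $N_0$ is large enough,
\begin{equation}\label{quantization}
N_{k+1}\geq2N_k\quad\text{and}\quad N_k^{19}\in\frac{3\pi}{16}+\pi\Z.
\end{equation}
From now on we only consider the slits associated with these values of $N$. The corresponding arcs $3I$ are pairwise disjoint. We set
\[
A=\overline\omega\setminus\bigcup_{k\in\N}\Cc_{N_k}.
\]
The measure of $\omega\setminus A$ is $O(N_0^{-7})$.

\begin{proposition}\label{prop-rays}
In any time interval of length $20$, every ray of $\omega$ spends a time at least $\frac18$ in $A\cap\{\abs y\geq\frac12\}$.
\end{proposition}

\subsection{Proof of the geometric control condition}

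The inner circle is contained in $\{\abs y\leq\frac25\}$. As long as a ray does not meet it, its angular momentum $b$ with respect to the origin is conserved, and its polar angle varies monotonically with speed $\abs b/\abs y^2$. This includes the rays which glide along the outer circle, for which $\abs b=1$.

\begin{lemma}\label{lem-arc}
Consider a piece of a ray, of length between 1 and 2, contained in $\{\abs y\geq\frac12\}$. Let $J$ be the arc described by $y/\abs y$. If this piece spends a time less than $\frac18$ in $A$, then $J\subset3I$ for some slit $I$.
\end{lemma}

\begin{proof}
This is clear if $b=0$, since $J$ is then a point. Assume that $b\neq0$ and that $J$ is not contained in any $3I$. Each time $J$ meets a slit $I$, it contains a component of $3I\setminus I$, which has the same length as $I$. So at least half of $J$ is outside the slits. The angular speed is between $\abs b$ and $4\abs b$. Thus the time spent in $A$ is at least $\abs J/(8\abs b)$, while the total time is at most $\abs J/\abs b$. This gives a contradiction.
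\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-rays}]
\stepp A ray with $\abs b\geq\frac12$ stays in $\{\abs y\geq\frac12\}$. In time 1 it describes an arc of length at least $\frac12$, and we can apply Lemma \ref{lem-arc}.

Any other ray makes a sequence of \emph{excursions}: it enters $\{\abs y\geq\frac12\}$, it is reflected once by the outer circle, and it goes back to $\{\abs y<\frac12\}$. The duration of an excursion is between 1 and 2. Between two excursions there is at most one reflection on the inner circle, so they are separated by a time at most 2. Thus a time interval of length 20 contains four consecutive excursions. We say that an excursion is \emph{quiet} if it spends a time less than $\frac18$ in $A$. It is enough to prove that four consecutive excursions cannot all be quiet.

\stepp We write the laws of reflection. We call line $(\theta,b)$ on the side $\pm$ the line $\{y\cdot n_\pm(\theta)=b\}$. For $R>\abs b$, this line meets the circle of radius $R$ at the point $Re_\pm(\theta+\arcsin(b/R))$. A ray which follows it in the direction $e_\pm(\theta)$ is reflected by the outer circle on the line
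\begin{equation}\label{refl-outer}
(\tilde\theta,\tilde b)=(\theta+2\arcsin b,-b)
\end{equation}
on the same side. The arc $J$ of this excursion has center $e_\pm(\theta+\arcsin b)$, and its half-length is $\arcsin\abs{2b}-\arcsin\abs b\geq\arcsin\abs b$. In particular it contains $e_\pm(\theta)$ and $e_\pm(\tilde\theta)$. So, by Lemma \ref{lem-arc}, each quiet excursion has a type $(N,\pm)$ and an index $j\in Z_\pm$ such that
\begin{equation}\label{quiet}
\abs{\theta-\theta_N-\delta j}\leq3\e\delta,\qquad|\tilde\theta-\theta_N-\delta j|\leq3\e\delta,\qquad\abs b\leq\delta.
\end{equation}

Now consider a ray which follows the line $(\theta,b)$ on the side $\pm$ in the direction $-e_\pm(\theta)$, with $\theta=\theta_N+O(N^{-7})$ and $\abs b\leq\delta$. The distance from this line to the center of the inner circle is $b+\rho\cos\theta=\rho\cos\theta_N+O(N^{-8})$. So the ray hits the inner circle, and it makes with the tangent an angle $\alpha=\theta_N+O(N^{-7})$ given by $\rho\cos\alpha=b+\rho\cos\theta$. The reflection rotates its direction by $2\alpha$ and preserves its distance to the center. Hence the ray leaves along a line $(\theta',b')$ on the side $\mp$, with $\theta+\theta'=2\alpha$ and
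\begin{equation}\label{refl-inner}
b+\rho\cos\theta=\rho\cos\frac{\theta+\theta'}2=b'+\rho\cos\theta'.
\end{equation}
In particular $\theta'=\theta_N+O(N^{-7})$. By \eqref{quantization} and \eqref{quiet}, if a quiet excursion of type $(N,\pm)$ is followed by a quiet excursion, then the latter has type $(N,\mp)$.

\stepp Assume that four consecutive excursions are quiet. Three consecutive ones have types $(N,+)$, $(N,-)$ and $(N,+)$. We number them 1, 2 and 3. We have $b_2+\tilde b_2=0$ by \eqref{refl-outer}. We compute $b_2$ and $\tilde b_2$ with \eqref{refl-inner}, and we get
\[
\cos\frac{\tilde\theta_1+\theta_2}2-\cos\theta_2+\cos\frac{\tilde\theta_2+\theta_3}2-\cos\tilde\theta_2=0.
\]
A Taylor expansion at $\theta_N$ gives
\[
\sin\theta_N\,\big(\tilde\theta_1-\theta_2-\tilde\theta_2+\theta_3\big)=O(N^{-14}).
\]
With \eqref{quiet} we deduce that $\abs{j_1-2j_2+j_3}\leq12\e+O(N^{-4})$. This contradicts \eqref{obstruction} if $N_0$ is large enough.
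\end{proof}

\begin{remark}\label{rem-tubes}
If the center of an arc $J$ is outside the slits, then at least half of $J$ is outside the slits. This is obvious if $J$ is contained in some $3I$, and it was seen in the proof of Lemma \ref{lem-arc} otherwise. So there exists $c_0>0$ such that $\abs{A\cap B(y,r)}\geq c_0r^2$ for all $r\in]0,1]$ and all $y\in A$ with $\abs y\geq\frac12$. By Proposition \ref{prop-rays}, the condition \eqref{GCC} still holds, uniformly in $r$, if $a(\gamma(s))$ is replaced by the mean value of the indicator function of $A$ on $B(\gamma(s),r)$.
\end{remark}

\section{Construction of the quasimodes in the annulus}\label{sec-beams}

In this section $N$ is one of the $N_k$, and we use the parameters \eqref{parameters}. All the estimates are uniform in $N$. We denote by $f_\pm$ the functions of Lemma \ref{lem-talbot} with $L=N^2$.

\subsection{The beams}

For $r\in[-1,1]$ and $p,z\in\R$ we set
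\[
\Phi_\pm(r,p)=\frac1{\sqrt{2\pi}}\int_\R e^{i(pq-Nrq^2/2)}f_\pm(q)\,dq,\qquad W_\pm(r,z)=N^5e^{i\lambda r}\Phi_\pm(r,N^{10}z).
\]

\begin{lemma}\label{lem-beams}
\begin{enumerate}[\rm(i)]
\item We have $\nr{W_\pm(r,\cdot)}_{L^2(\R)}=\nr{f_\pm}$ and
\[
\nr{(\partial_r^2+\partial_z^2+\lambda^2)W_\pm(r,\cdot)}_{L^2(\R)}\lesssim N^{10}.
\]
\item We have $\abs{\Phi_\pm}\lesssim N$, $\abs{\partial_p\Phi_\pm}\lesssim N^3$ and $\abs{\partial_r\Phi_\pm}\lesssim N^6$.
\item For $\abs z\geq N^{-9}+2N^{-7}\abs r$, the function $W_\pm$ and its derivatives are $O(N^{-\infty})$.
\item For $r>0$ we have
\[
W_\pm(r,z)=\frac{e^{-i\pi/4}}{\sqrt{\delta r}}\,e^{i\lambda(r+\frac{z^2}{2r})}f_\pm\Big(\frac z{\delta r}\Big)+R_\pm(r,z),\qquad\nr{R_\pm(r,\cdot)}_{L^2(\R)}\lesssim\frac1{Nr}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $W_\pm$ is a superposition of plane waves with wave vectors $(\lambda-Nq^2/2,N^{10}q)$, where $\abs q\leq N^2$. Since $\lambda N=N^{20}$, the square of their length is $\lambda^2+N^2q^4/4$. So (i) follows from the Plancherel theorem.

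The function $f_\pm$ and its derivatives are $O(N)$ in $L^1(\R)$. This gives (ii). In the region of (iii) we have $\abs p\geq N+2N^3\abs r$ for $p=N^{10}z$. On the support of $f_\pm$, the first derivative of the phase is then at least $\abs p/2$ in modulus, and the second is at most $\abs p$. Each integration by parts gains a factor $N^{-1}$, and we get (iii).

If we complete the square in the phase, $\Phi_\pm$ becomes a convolution with $e^{-iNrq^2/2}$. The Fourier transform of this Gaussian gives
\[
\Phi_\pm(r,p)=\frac{e^{-i\pi/4}}{\sqrt{Nr}}\,e^{\frac{ip^2}{2Nr}}\Big(e^{\frac{iD^2}{2Nr}}f_\pm\Big)\Big(\frac p{Nr}\Big).
\]
Since $\|(e^{iD^2/(2Nr)}-1)f_\pm\|\leq\nr{f_\pm''}/(2Nr)$, we obtain (iv).
\end{proof}

For $y\in\overline\omega$ we set $r_\pm=y\cdot e_\pm(\theta_N)$ and $z_\pm=y\cdot n_\pm(\theta_N)$. Let $\chi\in C^\infty(\R,[0,1])$ be equal to 0 on $]-\infty,-2]$ and to 1 on $[-1,+\infty[$. Our approximate quasimode is
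\[
\tilde v=\tilde v_++\tilde v_-,\qquad\tilde v_\pm(y)=\chi(Nr_\pm)\Im\big(e^{i\pi/16}W_\pm(r_\pm,z_\pm)\big).
\]

We first check that the cut-off only acts behind the inner circle. We drop the subscript $\pm$. On $\overline\omega$ we have $\abs y^2+2\rho y_2\geq0$, with equality on the inner circle. By \eqref{parameters} this reads
\[
r\Big(r+\frac{16\pi}N\Big)+z(z+2\rho\cos\theta_N)\geq0.
\]
If $r\geq-\frac2N$ then $r+\frac{16\pi}N\geq\frac1N$. If moreover $r\leq0$, or if $y$ is on the inner circle, we deduce that $\abs r\leq2N\abs z$. At such a point, the inequality $\abs z<N^{-9}+2N^{-7}\abs r$ implies $\abs z\leq2N^{-9}$ and $\abs y\leq5N^{-8}$. By Lemma \ref{lem-beams}.(iii) we conclude that
\begin{equation}\label{cutoff}
\abs{W_\pm}+\abs{\nabla W_\pm}=O(N^{-\infty})\quad\text{on }\overline\omega\cap\{-2\leq Nr_\pm\leq-1\},
\end{equation}
and that
\begin{equation}\label{footprint}
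\tilde v=O(N^{-\infty})\quad\text{on the part of the inner circle where }\abs y>5N^{-8}.
\end{equation}

\subsection{Estimates in the interior}

We consider the compact set
\[
S_N=\bigcup_\pm\big\{re_\pm(\theta_N)+\delta rq\,n_\pm(\theta_N):N^{-1}\leq r\leq1,\ q\in\supp f_\pm\big\}.
\]
The direction of such a point is $e_\pm(\theta_N+\arctan(\delta q))$, and $\arctan(\delta q)=\delta(q+O(N^{-12}))$. Since $\phi$ has compact support in $]-1,1[$, the set $S_N$ is contained in the interior of $\Cc_N$ for $N$ large.

\begin{proposition}\label{prop-interior}
We have
\[
\nr{\tilde v}_{L^2(\omega)}\gtrsim1,\qquad\nr{(\Delta+\lambda^2)\tilde v}_{L^2(\omega)}\lesssim N^{10},\qquad\int_{\omega\setminus S_N}\abs{\tilde v}^2\lesssim\frac1N.
\]
\end{proposition}

\begin{proof}
The second estimate follows from Lemma \ref{lem-beams}.(i) and \eqref{cutoff}. For $r_\pm\geq N^{-1}$, the main term in Lemma \ref{lem-beams}.(iv) vanishes outside $S_N$. Therefore
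\[
\int_{\omega\setminus S_N}\abs{\tilde v_\pm}^2\lesssim\int_{-2/N}^{1/N}dr+\int_{1/N}^1\frac{dr}{N^2r^2}\lesssim\frac1N.
\]
The rectangle $\{\frac14\leq r_+\leq\frac12,\ \abs{z_+}\leq N^{-7}\}$ is contained in $\omega$, and $\tilde v_-$ vanishes there. We use again Lemma \ref{lem-beams}.(iv), and we set $z_+=\delta rq$. The integral of $\abs{\tilde v}^2$ on this rectangle is
\[
\int_\R f_+(q)^2\int_{1/4}^{1/2}\sin^2\Big(\lambda r\Big(1+\frac{\delta^2q^2}2\Big)-\frac{3\pi}{16}\Big)\,dr\,dq+O\Big(\frac1N\Big)=\frac{\nr{f_+}^2}8+O\Big(\frac1N\Big).
\]
This gives the first estimate.
\end{proof}

\subsection{Estimates on the boundary}

\begin{proposition}\label{prop-trace}
We have $\nr{\tilde v}_{L^2(\partial\omega)}\lesssim N^{-1}$.
\end{proposition}

\begin{proof}
\stepp On the outer circle we estimate $\tilde v_+$ and $\tilde v_-$ separately. By Lemma \ref{lem-beams}.(iii) we only have to consider the arc where $\abs z\leq3N^{-7}$ and $r=\sqrt{1-z^2}$. There we have $\lambda r=\lambda(1-z^2/2)+O(N^{-9})$ and $r=1+O(N^{-14})$. By Lemma \ref{lem-beams}.(ii) and (iv),
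\begin{align*}
W_\pm(r,z)&=e^{-i\lambda z^2/2}W_\pm(1,z)+O(N^{-3})\\
&=\delta^{-\frac12}e^{i(\lambda-\pi/4)}f_\pm(z/\delta)+e^{-i\lambda z^2/2}R_\pm(1,z)+O(N^{-3}).
\end{align*}
By \eqref{quantization} we have $\lambda-\frac\pi4+\frac\pi{16}\in\pi\Z$. Since $f_\pm$ is real, the first term does not contribute to $\tilde v_\pm$. The others are $O(N^{-1})$ in $L^2$.

\stepp On the inner circle the two beams cancel each other. By \eqref{footprint} we only have to consider the points $y=\big(\tau,-\frac{\tau^2}{2\rho}+O(\tau^4)\big)$ with $\abs\tau\leq5N^{-8}$. There $\chi(Nr_\pm)=1$,
\[
r_\pm=\pm\tau\cos\theta_N-\frac{\tau^2}{2\rho}\sin\theta_N+O(N^{-32})\quad\text{and}\quad z_\pm=\mp\tau\sin\theta_N+O(N^{-16}).
\]
We set $p=-N^{10}\tau\sin\theta_N$, so that $N^{10}z_\pm=\pm p+O(N^{-6})$. The angle $\theta_N$ has been chosen in \eqref{parameters} in such a way that
\[
\frac{\lambda\tau^2}{2\rho}\sin\theta_N=\frac{p^2}{2N\rho\sin\theta_N}=\frac{p^2}{16\pi}.
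\]
By Lemma \ref{lem-beams}.(ii) we have $\Phi_\pm(r_\pm,N^{10}z_\pm)=\Phi_\pm(0,\pm p)+O(N^{-2})$, and hence
\[
W_\pm(r_\pm,z_\pm)=N^5e^{\pm i\lambda\tau\cos\theta_N}e^{-\frac{ip^2}{16\pi}}\Phi_\pm(0,\pm p)+O(N^3).
\]
We have $\tilde v=\Im\big(e^{i\pi/16}W_+-e^{-i\pi/16}\overline{W_-}\big)$, and $\overline{\Phi_-(0,-p)}=\Phi_-(0,p)$ since $f_-$ is real. Therefore
\[
\abs{\tilde v(y)}\leq N^5\abs{\Phi_+(0,p)-e^{\frac{i(p^2-\pi^2)}{8\pi}}\Phi_-(0,p)}+O(N^3).
\]
We recognize the inverse Fourier transform of $f_+-\Tc f_-$. By the Plancherel theorem and Lemma \ref{lem-talbot} we finally get
\[
\int_{\abs\tau\leq5N^{-8}}\abs{\tilde v}^2d\tau\lesssim\frac{\nr{f_+-\Tc f_-}^2}{\sin\theta_N}+N^6N^{-8}\lesssim N^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop-annulus}]
For $k\in\N$ we choose $a_k\in C^\infty(\R^2,[0,1])$ equal to 0 on $S_{N_k}$ and to 1 outside $\Cc_{N_k}$. The sets $\Cc_{N_k}$ only accumulate on the horizontal axis, so $a=\prod_ka_k$ is smooth outside this axis. It is equal to 1 on $A$, so the first statement follows from Proposition \ref{prop-rays}, and the measure of $\{a\neq1\}$ in $\omega$ is $O(N_0^{-7})$.

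Let $N=N_k$ and $\lambda_k=N^{19}$. We apply Lemma \ref{lem-correction} to $\tilde v$. By Propositions \ref{prop-interior} and \ref{prop-trace} we obtain $v\in H^2(\omega)\cap H^1_0(\omega)$ such that
\[
\nr v\gtrsim1,\qquad\nr{(\Delta+\lambda_k^2)v}\lesssim\frac{\lambda_k}N,\qquad\int_\omega a_k\abs v^2\lesssim\frac1N.
\]
We take $v_k=v/\nr v$.
\end{proof}

\section{Dissipation at the boundary}\label{sec-boundary}

\subsection{The flat strip}

Here the Schr\"odinger evolution takes place while the wave crosses the strip, and we can separate the variables.

\begin{proof}[Proof of Proposition \ref{prop-flat}]
\stepp Given an even integer $M>0$, we set $\delta=2/\sqrt M$, $\lambda=\pi(M^2+M/4)^{1/2}$, $m_n=M-n(n+1)/2$ and
\[
V_M(x,y)=\sum_{n\in\Z}\hat F_ne^{i\xi_nx/\delta}\cos(m_n\pi y).
\]
This function is smooth and satisfies the Neumann condition. By \eqref{Fourier} we have
\[
V_M(x,0)=F_+(x/\delta)\quad\text{and}\quad V_M(x,1)=F_-(x/\delta).
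\]
Since
\[
\delta^{-2}\xi_n^2+\pi^2m_n^2=\lambda^2+\frac{\pi^2}4n^2(n+1)^2,
\]
the functions $V_M$, $\delta\partial_xV_M$ and $(\Delta+\lambda^2)V_M$ are bounded uniformly in $M$. Moreover $\abs{V_M}^2$ is $\delta$-periodic in $x$, and its mean value is at least $\frac12\sum_n|\hat F_n|^2$.

For $k\geq1$ we fix a non-zero $\psi_k\in C_0^\infty(I_k)$, where $I_k=10^{-k}\,]\frac9{10},\frac{11}{10}[$. For $M$ large and some $C_k$ independent of $M$ we have
\[
\nr{(\Delta+\lambda^2)(\psi_kV_M)}\leq C_k\lambda^{\frac12}\nr{\psi_kV_M}.
\]
We choose $M=M_k\geq k$ so large that $C_k\lambda^{-1/2}\leq\lambda^{-1/3}$. We denote by $\delta_k$ and $\lambda_k$ the corresponding parameters, and by $v_k$ the function $\psi_k(x)V_{M_k}(x,y)$ normalized in $L^2$. For all $k$ and $x\in I_k$ we set
\[
a(x,0)=0\ \text{ if }\dist(x/\delta_k,Z_+)\leq\e,\qquad a(x,1)=0\ \text{ if }\dist(x/\delta_k,Z_-)\leq\e.
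\]
Elsewhere we set $a=1$. Then $av_k=0$ on $\partial\Omega$, so $v_k$ is a $(\lambda_k,\lambda_k^{-1/3})$-quasimode.

\stepp Assume that a ray has four consecutive reflections in $\{a=0\}$. Three consecutive ones are at points $(x_1,0)$, $(x_2,1)$ and $(x_3,0)$, with $x_1-2x_2+x_3=0$. We can assume that $x_1\geq x_3$ and $x_1\in I_k$. Then $x_1/2\leq x_2\leq x_1$, so $x_2\in I_k$. Next $x_1\geq x_3=2x_2-x_1\geq\frac7{10}10^{-k}$, so $x_3\in I_k$. After division by $\delta_k$ we contradict \eqref{obstruction}, since $4\e<\frac12$.
\end{proof}

\subsection{The strip with a variable speed}

For $\abs x\leq1$, the metric $c^{-2}(dx^2+dy^2)$ of Theorem \ref{th-lens} is that of the unit sphere, parametrized by
\[
X=\frac1{\cosh x}(\cos y,\sin y,\sinh x).
\]
The large multiplicity of the spherical harmonics will give much better quasimodes.

Let $\ell$ be a large multiple of 3 and $K=\ell^{1/4}$. For $w\in\C$ and $\zeta=w/\sqrt\ell$ we set
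\[
G_w(x,y)=\left(\frac{e^{iy}+2\zeta\sinh x-\zeta^2e^{-iy}}{\cosh x}\right)^\ell.
\]
The quantity between parentheses is the product of $X$ with the isotropic vector $(1-\zeta^2,i(1+\zeta^2),2\zeta)$, whose real and imaginary parts are orthogonal and have length $1+\abs\zeta^2$. So $G_w$ is a spherical harmonic of degree $\ell$:
\begin{equation}\label{harmonic}
-\cosh^2(x)\,\Delta G_w=\ell(\ell+1)G_w.
\end{equation}
Moreover, for $\abs w\leq K$, the derivatives of order $m$ of $e^{-\abs w^2}G_w$ are $O(\ell^m)$ on $\R^2$, and they are exponentially small in $\ell$ for $\abs x\geq\frac12$. We also have the symmetries
\begin{equation}\label{symmetries}
G_w(x,y+\alpha)=e^{i\ell\alpha}G_{we^{-i\alpha}}(x,y),\qquad G_w(x,\pi)=(-1)^\ell G_w(-x,0).
\end{equation}

Let $\beta>0$ be defined by $\sqrt3\beta^2=\pi$. We consider the hexagonal lattice $\Lambda$ of the points
\[
w=i\beta\big(m+ne^{i\pi/3}\big)=w_1+iw_2,\qquad w_1=-\tfrac{\sqrt3}2\beta n,\quad w_2=\beta\big(m+\tfrac n2\big),
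\]
where $m,n\in\Z$. For such a point we set $g(w)=(-1)^{m^2+mn+n^2}e^{2i\pi(m-n)/3}$. Then we define
\[
V=\sum_{w\in\Lambda,\ \abs w\leq K}g(w)\,e^{-(1+K^{-1})\abs w^2}G_w.
\]
The multiplication by $e^{i\pi/3}$ maps $(m,n)$ to $(-n,m+n)$, so it changes $g$ into $\overline g$. Thus $g$ is invariant by the multiplication by $e^{2i\pi/3}$. With \eqref{symmetries} we get
\begin{equation}\label{periodic}
V\big(x,y+\tfrac{2\pi}3\big)=V(x,y)\quad\text{and}\quad V\big(x,\pm\tfrac\pi3\big)=(-1)^\ell V(-x,0).
\end{equation}
Finally we set $s=\sqrt\ell\sinh x$, $Q_\ell(x)=\beta s/\pi$ and
\[
\Gamma_\ell=\big\{x\in\R:\abs s\leq16K,\ \dist\big(Q_\ell(x),\tfrac16+\Z\big)\leq\e\big\}.
\]

\begin{lemma}\label{lem-grid}
There exists $C>0$ such that for $\ell$ large and $x\in[-1,1]\setminus\Gamma_\ell$ we have $\abs{V(x,0)}\leq Ce^{-K/C}$.
\end{lemma}

\begin{proof}
\stepp For $\abs x\leq1$ we have $(\cosh x)^{-\ell}=(1+s^2/\ell)^{-\ell/2}\leq e^{-s^2/4}$, and hence
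\[
e^{-\abs w^2}\abs{G_w(x,0)}\leq e^{2\abs w\abs s-s^2/4}.
\]
This gives the result when $\abs s\geq16K$.

\stepp Now let $\abs s\leq16K$. For $\abs w\leq2K$, an expansion of the logarithm gives
\[
G_w(x,0)=\exp\big(2ws-w^2-s^2/2+H(w)\big),
\]
where $H$ is holomorphic and $H=O(K^4/\ell)=O(1)$. Therefore
\[
e^{-\abs w^2}G_w(x,0)=\exp\big(-\tfrac12(s-2w_1)^2+2iw_2(s-w_1)+H(w)\big).
\]
For $w\in\Lambda$ we have $2w_2(s-w_1)=(2\pi Q_\ell(x)+\pi n)(m+\frac n2)$. Since $x\notin\Gamma_\ell$, the number $Q_\ell(x)-\frac16$ is equal modulo 1 to some $\vartheta\in[\e,1-\e]$. We fix $n$. Up to a factor of modulus at most 1, the corresponding terms in $V(x,0)$ give
\[
\Sigma_n=\sum_{m=m_1}^{m_2}e^{2i\pi\vartheta m}\Psi(m),\qquad\Psi(m)=\exp\Big(-\frac{w_1^2+w_2^2}K+H(w_1+iw_2)\Big).
\]
Here $m_1,\dots,m_2$ are the integers for which $\abs w\leq K$. The function $\Psi$ extends holomorphically to the rectangle $\mathcal R=[m_1-\frac12,m_2+\frac12]+i[-\e K,\e K]$, and by the residue theorem
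\[
\Sigma_n=\int_{\partial\mathcal R}\frac{e^{2i\pi\vartheta\mu}}{e^{2i\pi\mu}-1}\,\Psi(\mu)\,d\mu.
\]
On $\partial\mathcal R$ the quotient is $O(e^{-2\pi\e\abs{\Im\mu}})$. Since $\beta^2\abs{\Im\mu}^2/K\leq\pi\e\abs{\Im\mu}$, the integrand is bounded, up to a constant, by
\[
\exp\Big(-\frac{w_1^2+(\Re w_2)^2}K-\pi\e\abs{\Im\mu}\Big).
\]
This is at most $e^{-\pi\e^2K}$ on the horizontal sides and $e^{-(K-\beta)^2/K}$ on the vertical sides. It remains to take the sum over the $O(K)$ possible values of $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lens}]
\stepp We have $\abs{\sinh x}\leq16\ell^{-1/4}$ on $\Gamma_\ell$. So we can choose an increasing sequence $(\ell_k)$ of large multiples of 3 such that $\Gamma_{\ell_k}\subset[-\frac1{20},\frac1{20}]$ for all $k$, and $\abs{Q_{\ell_k}}\leq\e$ on $\Gamma_{\ell_{k'}}$ for all $k'>k$. For all $k$ and $x\in\Gamma_{\ell_k}$ we set $a(x,0)=a(-x,\frac\pi3)=0$. Elsewhere we set $a=1$.

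\stepp We prove property (i). Along a ray, the momentum $\xi_y$ dual to $y$ is constant between two reflections, and $\abs{dx/dy}=(c^{-2}-\xi_y^2)^{1/2}/\abs{\xi_y}$. If the ray has a turning point in $x$ then $\abs{\xi_y}\geq\frac12$, so $\abs{dx/dy}\leq\sqrt3$. The total variation of $x$ between the two reflections is then at most $\pi/\sqrt3<\frac{19}{10}$. Thus, between two consecutive reflections in $\{a=0\}$, a ray stays in $\{\abs x<1\}$.

Assume that a ray has three consecutive reflections in $\{a=0\}$, with abscissas $x_1$, $x_2$ and $x_3$. After unfolding, it is an arc of a great circle, along which $\sinh x$ is a linear combination of $\cos y$ and $\sin y$. Since $2\cos\frac\pi3=1$, we get
\begin{equation}\label{great-circle}
\sinh x_1-\sinh x_2+\sinh x_3=0.
\end{equation}
The reflections are alternately on the two sides of the strip. So, up to a common sign, the three points $x_1$, $-x_2$ and $x_3$ belong to $\bigcup_k\Gamma_{\ell_k}$. Let $k$ be the smallest index such that $\Gamma_{\ell_k}$ contains some of them, and let $\sigma\in\{1,2,3\}$ be their number. By \eqref{great-circle}, the sum of the values of $Q_{\ell_k}$ at the three points vanishes. This gives $\dist(\sigma/6,\Z)\leq3\e$, which is false.

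\stepp Let $\ell=\ell_k$ and $\lambda_k=\sqrt{\ell(\ell+1)}$. Let $\chi\in C_0^\infty(]-1,1[)$ be equal to 1 on $[-\frac12,\frac12]$. We set
\[
v(x,y)=\chi(x)\big(V(x,y)+V(x,-y)\big).
\]
By \eqref{periodic} this function is even and $\frac{2\pi}3$-periodic in $y$, so it belongs to $\Fc$. There are $O(\ell^{1/2})$ terms in $V$, so $\nr v_{C^m}=O(\ell^{m+1/2})$. By \eqref{harmonic} the function $(\Delta+\lambda_k^2c^{-2})v$ is supported in $\{\frac12\leq\abs x\leq1\}$, where it is exponentially small in $\ell$. By \eqref{periodic} and Lemma \ref{lem-grid} we have $\int_{\partial\Omega}a\abs v^2\lesssim e^{-K/C}$.

It remains to bound $v$ from below. The Fourier coefficients of $G_w(x,\cdot)$ of indices $\ell$ and $-\ell$ are $(\cosh x)^{-\ell}$ and $(-\zeta^2)^\ell(\cosh x)^{-\ell}$. So, as $\ell\to\infty$, the coefficient of index $\ell$ of $v(x,\cdot)$ is $(B+o(1))\chi(x)(\cosh x)^{-\ell}$, where $B=\sum_{w\in\Lambda}g(w)e^{-\abs w^2}$. The origin and its six neighbors contribute $1+3e^{-\pi/\sqrt3}$ to this sum. The form $m^2+mn+n^2$ does not take the value 2, and it takes each value $j\geq3$ at most $6j$ times. So the modulus of the remaining part is at most $\sum_{j\geq3}6je^{-\pi j/\sqrt3}<\frac15$. Thus $B\neq0$. Using the symmetries of $v$ we obtain
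\[
\nr v_{L^2(\Omega)}^2\gtrsim\int_{-1/2}^{1/2}(\cosh x)^{-2\ell}\,dx\gtrsim\ell^{-\frac12}.
\]
The function $v_k=v/\nr{c^{-1}v}$ has all the required properties.
\end{proof}

\end{document}
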